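\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\dbar}{\overline{\partial}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Existence of affine Yang--Mills--Higgs metrics]{A short proof of the
existence of affine Yang--Mills--Higgs metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ be a compact special affine manifold with an affine Gauduchon metric.
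We give a short, self--contained proof of the theorem of Biswas, Loftin and
Stemmler that the flat Higgs bundles on $M$ carrying an affine
Yang--Mills--Higgs metric are exactly the polystable ones.
\end{abstract}

\maketitle

\section{Introduction}

A manifold is \emph{affine} if it is given an atlas whose coordinate changes
have locally constant Jacobian matrices, and \emph{special} if, in addition,
some volume form has constant coefficient in these charts. Over such a
manifold, flat vector bundles play the part of holomorphic ones. A \emph{flat
Higgs bundle} is a flat vector bundle $E$ with a parallel $\End E$--valued
$1$--form $\varphi$ whose components commute.

Loftin \cite{Lo09} proved the affine counterpart of the theorem of
Uhlenbeck--Yau \cite{UY86} and Li--Yau \cite{LY87}, and Biswas, Loftin and
Stemmler \cite{BLS13} extended it to flat Higgs bundles. Both papers follow the
continuity method of \cite{UY86}, \cite{LT95}, in which the equation is
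perturbed by $\eps\log f$; here $f$ is the endomorphism comparing the unknown
metric with a fixed one. Shen, Zhang and Zhang \cite{SZZ19} treated a class of
non--compact affine manifolds by heat flow. On complex manifolds, Wang, Yang and
Yau \cite{WYY26} recently reproved the Donaldson--Uhlenbeck--Yau theorem with a
perturbation free of logarithms. They solve the perturbed equation using a
comparison principle and a blow--up argument adapted from \cite{UY86}, and then
prove a separate estimate as $\eps\to0$. Iteration schemes built on their work
are given in \cite{CSZ26}, \cite{FXYY26}.

The purpose of this note is to give a short proof of the main result of
\cite{BLS13} (see Theorem \ref{main}, Proposition \ref{unique} and Corollary
\ref{poly}):

\begin{theorem}[\cite{BLS13}]\label{thm0}
Fix an affine Gauduchon metric on a compact connected special affine manifold
$M$. Every stable flat Higgs bundle on $M$ has an affine Yang--Mills--Higgs
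metric, and any two such metrics on it differ by a positive constant factor.
An arbitrary flat Higgs bundle on $M$ has such a metric exactly when it is
polystable.
\end{theorem}

We use the equation $K-\gamma=\eps(1-f)$, where $K$ is the mean curvature and
$\gamma$ the Einstein factor. This is the affine Higgs version of the equation
in \cite[Theorem 1.7]{WYY26}, written for the dual bundle. Its solutions are
bounded above with no rescaling, so the only obstacle to reaching $\eps=0$ is
that $\det f$ may tend to zero. The main point of the note is the treatment of
this case. In place of the powers $f^\sigma$ of Uhlenbeck and Yau we use
$f(t+f)^{-1}$, which can be differentiated by the Leibniz rule. This gives an
inequality in which $\eps$ does not appear (Lemma \ref{key}), and a single
passage to the limit then produces a destabilizing subbundle.

One estimate therefore settles both the closedness in the continuity method and
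the limit $\eps\to0$. Compared with \cite{BLS13}, we need no derivative of
$\log f$ or $f^\sigma$, no estimates for $df/d\eps$, no spectral gap for simple
bundles, and no separate computations for the Higgs field. Compared with
\cite{WYY26}, we need no comparison principle and no preliminary existence
theory for the perturbed equation. The results used without proof are the
maximum principle, the implicit function theorem, the Sobolev and Rellich
embeddings, and linear elliptic theory ($L^p$ and Schauder estimates and the
Fredholm alternative).

Several other ideas are borrowed, although everything needed is proved below.
Finding the destabilizing subbundle as the kernel of a limit of metrics is due
to Uhlenbeck and Yau. Merging the Higgs field with the differential operator is
Simpson's device \cite{Si88}, and the identities \eqref{det} and \eqref{trace}
are classical. The background metric is chosen in the manner of \cite{LT95}.
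The normalization \eqref{mass} is also exploited in \cite{FXYY26}. The gradient
estimate combines the Bochner formula of Eells and Sampson \cite{ES64} with the
test function used in \cite[Section 3]{WYY26}. The smoothness of weakly flat
subbundles is a result of \cite{Lo09}; here it is read off from the first order
equation \eqref{ode}.

\section{Preliminaries and the main theorem}

Throughout, $M$ is a compact connected special affine manifold of dimension $n$,
with parallel volume form $\nu$ and Riemannian metric $g$. We follow the
conventions of \cite{BLS13}, written out in affine coordinates. Repeated indices
are summed, and scalars are identified with multiples of the identity. Put
\[
 \del_i:=\frac12\,\frac{\del}{\del x^i}\,,\qquad
 L:=\tr_g\del\dbar=g^{ij}\del_i\del_j\,.
\]
Let $\omega_g$ be the $(1,1)$--form of $g$. In coordinates with
$\nu=dx^1\wedge\cdots\wedge dx^n$, the volume form $\omega_g^n/\nu$ is
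$n!\,(\det g)\,\nu$. We write it as $V\,dm$, where $V>0$ is a constant and
$\int_Mdm=1$. We assume that $g$ is \emph{affine Gauduchon}, that is,
$\del\dbar(\omega_g^{n-1})=0$. In coordinates this says
$\del_i\del_j(g^{ij}\det g)=0$, so two integrations by parts give
\begin{equation}\label{gaud}
 \int_M Lu\,dm=0\qquad\text{for all }u\in C^2(M)\,.
\end{equation}
We will use the usual mean value inequality.

\begin{lemma}\label{mean}
For every $A\geq0$ there is a constant $C$ such that all smooth functions
$u\geq0$ with $Lu\geq-Au$ satisfy $\max u\leq C\int_Mu\,dm$.
\end{lemma}

\begin{proof}
The operator $1-L$ has index zero and is injective by the maximum principle, so
we can solve $(1-L)v=u$. The maximum principle gives $u\leq(A+1)v$. For a fixed
$p>n$, the $L^p$ estimate for $v$ and the Sobolev embedding then give
\[
 \max u\leq C\|u\|_{L^p}\leq C(\max u)^{1-1/p}\,\|u\|_{L^1}^{1/p}\,.\qedhere
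\]
\end{proof}

Let $(E,\nabla)$ be a flat complex vector bundle of rank $r$, and let
$\varphi=\varphi_i\,dx^i$ be a flat Higgs field on it, so that
$\nabla\varphi_i=0$ and $[\varphi_i,\varphi_j]=0$. If a Hermitian metric $h$ has
matrix $H$ in a flat frame, its \emph{extended mean curvature} (denoted by
$K^\varphi$ in \cite{BLS13}) is
\[
 K=K_h:=-g^{ij}\del_i(H^{-1}\del_jH)+g^{ij}[\varphi_i,\varphi_j^*]\,.
\]
The degree, the slope and the Einstein factor of $E$ are
\[
 \deg_gE:=\frac Vn\int_M\tr K\,dm\,,\qquad
 \mu_g(E):=\frac{\deg_gE}{r}\,,\qquad
 \gamma:=\frac nV\,\mu_g(E)\,.
\]
They do not depend on $h$, by \eqref{gaud} and \eqref{det} below. Thus every
metric satisfies
\begin{equation}\label{zero}
 \int_M\tr(K-\gamma)\,dm=0\,.
\end{equation}

\begin{definition}
The metric $h$ is \emph{affine Yang--Mills--Higgs} if $K$ is a constant scalar;
by \eqref{zero} this means $K=\gamma$. A subbundle of $E$ is \emph{invariant} if
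$\nabla$ and $\varphi$ preserve it. We call $(E,\varphi)$ \emph{stable} if
$\mu_g(F)<\mu_g(E)$ for all invariant $F$ with $0<\rank F<r$, and
\emph{polystable} if it is a direct sum of stable flat Higgs bundles of slope
$\mu_g(E)$.
\end{definition}

We treat the components of $\varphi$ as $n$ further covariant derivatives. Let
the indices $a,b,c,d$ run from $1$ to $2n$, and put
\[
 D_i:=\nabla_{\del_i}\,,\qquad D_{n+i}:=\varphi_i\,,\qquad \del_{n+i}:=0\,,
 \qquad (g^{ab}):=(g^{ij})\oplus(g^{ij})\,.
\]
The definition of a flat Higgs bundle says exactly that the operators $D_a$
commute. They act on endomorphisms as the derivations $D_au:=[D_a,u]$, and
$\tr(D_au)=\del_a\tr u$. For a family of endomorphisms $u=(u_a)$ we write
$|u|^2:=g^{ab}\tr(u_au_b^*)$, and likewise with two indices. A change of affine
coordinates acts on the indices by a constant matrix, so contracted expressions
are globally defined.

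Given a metric $h$, define operators $D^h_a$ and self--adjoint endomorphisms
$\theta_a$ by
\begin{equation}\label{dual}
 \del_a\,h(s,s')=h(D^h_as,s')+h(s,D_as')\,,\qquad \theta_a:=D_a^h-D_a\,.
\end{equation}
Explicitly, $\theta_i=H^{-1}\del_iH$ and $\theta_{n+i}=-\varphi_i-\varphi_i^*$.
It follows from \eqref{dual} that $(D_au)^*=D^h_a(u^*)$ and, after applying
$\del_b$ and antisymmetrizing, that the $D^h_a$ commute. Hence
$D^h_a\theta_b=[D_b,D^h_a]=D_b\theta_a$. Together with the definition of $K$,
this gives
\begin{equation}\label{basic}
 (D_a\theta_b)^*=D_b\theta_a\,,\qquad K=-g^{ab}D_a\theta_b=K^*\,.
\end{equation}

Let $h_0$ be another metric, with corresponding objects $D^0_a$, $\theta^0_a$
and $K_0$. Write $h=h_0(f\,\cdot\,,\cdot)$; the endomorphism $f$ is positive and
self--adjoint for both metrics. By \eqref{dual} we have
$D^h_a=f^{-1}\circ D^0_a\circ f$, so
\begin{equation}\label{change}
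 \theta_a-\theta^0_a=f^{-1}D^0_af\,,\qquad K_0-K=g^{ab}D_a(f^{-1}D^0_bf)\,.
\end{equation}

\begin{lemma}\label{three}
Let $t>0$ and $q:=f(t+f)^{-1}$. With norms taken with respect to $h_0$,
\begin{align}
 L\log\det f&=\tr(K_0-K)\,,\label{det}\\
 L\tr f&=\tr\big(f(K_0-K)\big)+|(Df)f^{-1/2}|^2\,,\label{trace}\\
 L\log\det(t+f)&\geq\tr\big(q(K_0-K)\big)+|(Dq)q^{-1/2}|^2\,.\label{res}
\end{align}
\end{lemma}

\begin{proof}
For any endomorphism $u$, the Leibniz rule and \eqref{change} give
\[
 g^{ab}\del_a\tr(uf^{-1}D^0_bf)
 =\tr\big(u(K_0-K)\big)+g^{ab}\tr\big((D_au)f^{-1}(D_bf)^*\big)\,.
\]
Take $u=1$, $f$ and $q$ in turn. In a flat frame, $D^0_bf$ is $\del_bf$ plus a
commutator with $f$. The commutator drops out of the trace on the left, because
$uf^{-1}$ commutes with $f$. So the left side is $L$ applied to $\log\det f$,
$\tr f$ and $\log\det(t+f)$ respectively. This proves \eqref{det} and
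\eqref{trace}. Differentiating $q=1-t(t+f)^{-1}$ gives
$D_bf=t^{-1}(t+f)(D_bq)(t+f)$. For $u=q$ the last term is therefore
\[
 g^{ab}\tr\big((D_aq)\,q^{-1}(D_bq)^*\,(1+t^{-1}f)\big)
 \geq|(Dq)q^{-1/2}|^2\,.\qedhere
\]
\end{proof}

For a smooth projection $\pi$ we have $(D_a\pi)\pi=(1-\pi)\circ D_a\circ\pi$, so
its image is invariant if and only if $(D\pi)\pi=0$. This condition also makes
sense in the Sobolev space $L^2_1$ of sections with one derivative in $L^2$.

\begin{lemma}\label{proj}
Fix a metric $h$. Let $\pi\in L^2_1(\End E)$ satisfy $\pi^2=\pi=\pi^*$ and
$(D\pi)\pi=0$ almost everywhere. Then $\pi$ is smooth, its image $F$ is an
invariant subbundle, and
\begin{equation}\label{cw}
 \frac nV\big(\deg_gF-\mu_g(E)\rank F\big)
 =\int_M\Big(\tr\big(\pi(K-\gamma)\big)-|D\pi|^2\Big)\,dm\,.
\end{equation}
\end{lemma}

\begin{proof}
As $\pi$ is bounded, we may differentiate $\pi=\pi^2$, and we get
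$D_a\pi=\pi\,D_a\pi$. The adjoint of $(D_a\pi)\pi=0$ is
$\pi\,(D_a\pi+[\theta_a,\pi])=0$. Combining the two,
\begin{equation}\label{ode}
 D_a\pi=\pi\,\theta_a\,(1-\pi)\,.
\end{equation}
The equations with $a\leq n$ express all first derivatives of $\pi$ as
polynomials in $\pi$ with smooth coefficients. Thus $\pi$ is Lipschitz, and then
smooth by induction. Its rank is constant because $M$ is connected.

By \eqref{dual}, the endomorphisms $\theta_b$ of the metric $h|_F$ are
$\pi\theta_b|_F$. By \eqref{basic} and \eqref{ode}, the trace of its mean
curvature is
\[
 -g^{ab}\del_a\tr(\pi\theta_b)
 =\tr(\pi K)-g^{ab}\tr\big(\pi\theta_a(1-\pi)\theta_b\big)
 =\tr(\pi K)-|D\pi|^2\,.
\]
Integration gives \eqref{cw}.
\end{proof}

\begin{proposition}\label{unique}
Any two affine Yang--Mills--Higgs metrics $h_0$ and $h$ on $(E,\varphi)$ satisfy
$D^h=D^0$. If $(E,\varphi)$ is stable, then $h$ is a constant multiple of $h_0$.
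\end{proposition}

\begin{proof}
Since $K=K_0=\gamma$, integrating \eqref{trace} gives $Df=0$. Taking adjoints,
$D^0f=0$, and so $D^h=D^0$ by \eqref{change}. Moreover, $f$ has constant
eigenvalues, and $E$ is the orthogonal sum of its eigenbundles, which are
invariant. Their degrees add up to $\deg_gE$, so one of them has slope at least
$\mu_g(E)$. In the stable case it must be all of $E$.
\end{proof}

The substance of Theorem \ref{thm0} is the following statement.

\begin{theorem}\label{main}
If $(E,\varphi)$ is stable, then $K_h=\gamma$ for some smooth Hermitian metric
$h$ on $E$.
\end{theorem}

\section{Existence of the metric}

For a background metric $h_0$ and $\eps\geq0$, we look for a metric
$h=h_0(f\,\cdot\,,\cdot)$ with
\begin{equation}\label{eq}
 K_h-\gamma=\eps\,(1-f)\,.
\end{equation}
To choose $h_0$, take any metric $\widehat h$, and take $\eps_0>0$ so large that
$\widehat f:=1-\eps_0^{-1}(K_{\widehat h}-\gamma)$ is positive. Put
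$h_0:=\widehat h(\widehat f^{-1}\,\cdot\,,\cdot)$. Then $\widehat h$ solves
\eqref{eq} for $\eps=\eps_0$, so the set
\[
 J:=\{\eps\in(0,\eps_0]\mid \text{\eqref{eq} has a smooth solution}\}
\]
is not empty. Below, a \emph{solution} means a smooth solution $f$ of \eqref{eq}
for some $\eps\in(0,\eps_0]$. Constants $C$ may change from line to line, but
they depend neither on the solution nor on $\eps$. Norms refer to $h_0$ unless
they carry the subscript $h$.

By \eqref{zero}, every solution satisfies
\begin{equation}\label{mass}
 \int_M\tr f\,dm=r\,.
\end{equation}
By \eqref{change}, in a flat frame \eqref{eq} has the form
\begin{equation}\label{system}
 Lf=\Phi(x,\eps,f,\del f)\,,
\end{equation}
where $L$ acts on each matrix entry and $\Phi$ is smooth wherever $f$ is
invertible.

\subsection{Openness of $J$}

\begin{proposition}\label{open}
The set $J$ is open in $(0,\eps_0]$.
\end{proposition}

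\begin{proof}
Let $h=h_0(f\,\cdot\,,\cdot)$ solve \eqref{eq} for some $\eps\in J$. Let
$\Herm(E,h)$ be the bundle of $h$--self--adjoint endomorphisms. For a positive
section $k$ of it, put $h_k:=h(k\,\cdot\,,\cdot)=h_0(fk\,\cdot\,,\cdot)$ and
\[
 \Psi(\eps',k):=k\,\big(K_{h_k}-\gamma+\eps'(fk-1)\big)\,.
\]
The second factor is $h_k$--self--adjoint. So, for $0<\alpha<1$, the map $\Psi$
takes $C^{2,\alpha}$ sections of $\Herm(E,h)$ to $C^{0,\alpha}$ sections of the
same bundle. It vanishes at $(\eps,1)$, and by \eqref{change} its derivative in
$k$ at that point is
\[
 \Xi(\eta)=-g^{ab}D_aD^h_b\eta+\eps f\eta\,.
\]
This operator has the principal symbol of a Laplacian, so it is Fredholm of
index zero. If $\Xi(\eta)=0$, then
\[
 \tfrac12L\tr(\eta^2)=g^{ab}\del_a\tr(\eta\,D^h_b\eta)
 =|D\eta|_h^2+\eps\,|f^{1/2}\eta|_h^2\,,
\]
and \eqref{gaud} forces $\eta=0$. Thus $\Xi$ is invertible, and the implicit
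function theorem solves \eqref{eq} in $C^{2,\alpha}$ for all $\eps'$ near
$\eps$. These solutions are smooth by Schauder theory applied to \eqref{system}.
\end{proof}

\subsection{Closedness of $J$ when the determinant is bounded below}

\begin{lemma}\label{upper}
Every solution satisfies
\[
 f\leq C\,,\qquad L\tr f\geq C^{-1}|Df|^2-C\,,\qquad \|Df\|_{L^2}\leq C\,.
\]
\end{lemma}

\begin{proof}
By \eqref{eq},
\[
 \tr\big(f(K_0-K)\big)=\tr\big(f(K_0-\gamma-\eps)\big)+\eps\tr(f^2)
 \geq-C\tr f\,.
\]
So \eqref{trace} gives $L\tr f\geq|(Df)f^{-1/2}|^2-C\tr f$. Lemma \ref{mean} and
\eqref{mass} now give the first bound, and with it the second. The third is
obtained by integrating the second.
\end{proof}

\begin{proposition}\label{closed}
Suppose that there is a $\delta>0$ such that $\det f\geq\delta$ on $M$ for all
solutions $f$. Then $J=(0,\eps_0]$, and \eqref{eq} is also smoothly solvable for
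$\eps=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{upper} and the hypothesis, $C^{-1}\leq f\leq C$. We first bound
\[
 w:=|\theta|_h^2=g^{cd}w_{cd}\,,\qquad\text{where}\quad
 w_{cd}:=\tr(\theta_c\theta_d)\,.
\]
We work in finitely many relatively compact affine charts. Since $w_{cd}$ is
real, we may take $h$--adjoints under the trace in its derivative, and
\eqref{basic} gives
\[
 \del_bw_{cd}=\tr\big((D_c\theta_b)\theta_d+(D_d\theta_b)\theta_c\big)\,.
\]
Differentiate again. As $D_a$ commutes with $D_c$, and $D_a\theta_d$ is the
$h$--adjoint of $D_d\theta_a$, we obtain
\[
 \tfrac12\,g^{cd}Lw_{cd}
 =|D\theta|_h^2+g^{cd}\tr\big((g^{ab}D_cD_a\theta_b)\,\theta_d\big)\,.
\]
Here $g^{ab}D_cD_a\theta_b=-D_cK-(\del_cg^{ab})D_a\theta_b$. The terms of $Lw$ in
which a derivative falls on $g^{cd}$ are bounded by
$C|\theta|_h|D\theta|_h+Cw$. Hence
\begin{align*}
 Lw&\geq2|D\theta|_h^2-2|DK|_h|\theta|_h-C|\theta|_h|D\theta|_h-Cw\\
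   &\geq-2|DK|_h|\theta|_h-Cw\,.
\end{align*}
Now $DK=-\eps Df$ by \eqref{eq}. By \eqref{change} and the bounds on $f$, each of
$1+w$ and $1+|Df|^2$ is at most $C$ times the other. Therefore, using Lemma
\ref{upper} for the second inequality,
\[
 Lw\geq-C(1+w)\,,\qquad L\tr f\geq C^{-1}w-C\,.
\]
For a large constant $N$ we get $L(w+N\tr f)\geq w-C$. So $w\leq C$ at a maximum
point of $w+N\tr f$. Since $\tr f$ is bounded, $w\leq C$ everywhere.

The solutions are thus bounded in $C^1$, and the right side of \eqref{system} is
bounded. The $L^p$ estimates bound them in $C^{1,\alpha}$, and the Schauder
estimates then bound all their derivatives. As $f\geq C^{-1}$, the
Arzel\`a--Ascoli theorem shows that \eqref{eq} is smoothly solvable at every
point of the closure of $J$ in $[0,\eps_0]$. With Proposition \ref{open} this
gives $J=(0,\eps_0]$, so the closure contains $0$.
\end{proof}

\subsection{The destabilizing subbundle}

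\begin{lemma}\label{key}
For every solution $f$ and every $t>0$, the endomorphism $q=f(t+f)^{-1}$
satisfies
\[
 \|(Dq)q^{-1/2}\|_{L^2}^2\leq\int_M\tr\big((1-q)(K_0-\gamma)\big)\,dm\,.
\]
\end{lemma}

\begin{proof}
The function $\lambda\mapsto\lambda/(t+\lambda)$ is increasing for $\lambda>0$,
so the endomorphism $\big(q-\frac1{t+1}\big)(1-f)$ has no positive eigenvalue.
By \eqref{eq} and \eqref{mass},
\[
 \int_M\tr\big(q(K-\gamma)\big)\,dm
 =\eps\int_M\tr\Big(\big(q-\tfrac1{t+1}\big)(1-f)\Big)\,dm\leq0\,.
\]
Integrating \eqref{res} therefore gives
$\|(Dq)q^{-1/2}\|_{L^2}^2\leq-\int_M\tr(q(K_0-\gamma))\,dm$. Now add
\eqref{zero} for the metric $h_0$.
\end{proof}

\begin{proposition}\label{destab}
If there are solutions $f_j$ with $\delta_j:=\min_M\det f_j\to0$, then
$(E,\varphi)$ is not stable.
\end{proposition}

\begin{proof}
By Lemma \ref{upper} and Rellich's theorem, we may assume that $f_j$ converges in
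$L^2$ and almost everywhere to some $f_\infty\geq0$. Let $\pi$ be the pointwise
$h_0$--orthogonal projection onto the kernel of $f_\infty$. Then
\begin{equation}\label{pi}
 1-\pi=\lim_{t\to0^+}f_\infty(t+f_\infty)^{-1}
\end{equation}
almost everywhere, and hence in $L^2$ by dominated convergence.

By \eqref{mass} we have $f_\infty\neq0$, so $\pi\neq1$. Next, the functions
$u_j:=\delta_j/\det f_j$ have maximum $1$, and by \eqref{det}, \eqref{eq} and
Lemma \ref{upper} they satisfy
\[
 Lu_j\geq-u_j\,L\log\det f_j\geq-Cu_j\,.
\]
Lemma \ref{mean} gives $\int_Mu_j\,dm\geq C^{-1}$. If $f_\infty$ were invertible
almost everywhere, these integrals would tend to $0$ by dominated convergence.
So $\pi\neq0$.

Choose positive numbers $t_j\to0$ with $t_j^{-1}\|f_j-f_\infty\|_{L^2}\to0$, and
put $q_j:=f_j(t_j+f_j)^{-1}$. The difference
\[
 q_j-f_\infty(t_j+f_\infty)^{-1}
 =t_j(t_j+f_j)^{-1}(f_j-f_\infty)(t_j+f_\infty)^{-1}
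\]
has norm at most $t_j^{-1}|f_j-f_\infty|$. So $q_j\to1-\pi$ in $L^2$, by
\eqref{pi}. Since $0<q_j\leq1$, Lemma \ref{key} gives
\[
 \|Dq_j\|_{L^2}^2\leq\|(Dq_j)q_j^{-1/2}\|_{L^2}^2
 \leq\int_M\tr\big((1-q_j)(K_0-\gamma)\big)\,dm\leq C\,.
\]
It follows that $\pi\in L^2_1$, that $Dq_j\to-D\pi$ weakly in $L^2$, and that
\begin{equation}\label{limit}
 \|D\pi\|_{L^2}^2\leq\int_M\tr\big(\pi(K_0-\gamma)\big)\,dm\,.
\end{equation}
Moreover, by the Cauchy--Schwarz inequality,
\[
 \|(Dq_j)\pi\|_{L^1}^2
 \leq\|(Dq_j)q_j^{-1/2}\|_{L^2}^2\,\|q_j^{1/2}\pi\|_{L^2}^2
 \leq C\int_M\tr(q_j\pi)\,dm\longrightarrow0\,,
\]
so $(D\pi)\pi=0$. By Lemma \ref{proj}, applied to $h_0$, the image $F$ of $\pi$
is a smooth invariant subbundle. We have $0<\rank F<r$ because $\pi\neq0,1$, and
$\mu_g(F)\geq\mu_g(E)$ by \eqref{cw} and \eqref{limit}.
\end{proof}

If $(E,\varphi)$ is stable, Proposition \ref{destab} shows that the hypothesis of
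Proposition \ref{closed} holds. So \eqref{eq} is solvable for $\eps=0$, and
Theorem \ref{main} is proved.

\section{Two consequences}

\begin{corollary}\label{poly}
A flat Higgs bundle on $M$ has an affine Yang--Mills--Higgs metric $h$ exactly
when it is polystable. The associated connection, which is determined by the
operators $D_a$ and $D^h_a$, does not depend on the choice of $h$.
\end{corollary}

\begin{proof}
The stable summands of a polystable bundle have the same Einstein factor, so the
direct sum of the metrics given by Theorem \ref{main} satisfies $K=\gamma$.

Conversely, assume that $K_h=\gamma$ and that $(E,\varphi)$ is not stable. Take
an invariant subbundle $F$ with $0<\rank F<r$ and $\mu_g(F)\geq\mu_g(E)$. By
\eqref{cw}, its orthogonal projection satisfies $D\pi=0$. Hence
$E=F\oplus F^\perp$ is an orthogonal sum of flat Higgs bundles. Both summands
have mean curvature $\gamma$, and so slope $\mu_g(E)$. By induction on the rank
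they are polystable, and so is $E$.

The last assertion is part of Proposition \ref{unique}.
\end{proof}

This completes the proof of Theorem \ref{thm0}. The real version, also due to
\cite{BLS13}, needs no further argument.

\begin{corollary}
Theorem \ref{thm0} and Corollary \ref{poly} hold for flat real Higgs bundles,
with Euclidean metrics and with stability tested on real invariant subbundles.
\end{corollary}

\begin{proof}
The operators $\del_a$ are real, and only self--adjoint endomorphisms were
diagonalized. So all the proofs above apply over $\RR$ as they stand.
\end{proof}

\end{document}
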